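# A short proof that guarded recursive equations have unique solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek proved that guarded recursive equations have unique solutions up to strong bisimilarity in every language in the ready simulation format with recursion, including languages with a three-valued semantics. We give a short, self-contained proof of the full theorem. It contains one induction on derivations and uses no congruence theorem, ordinal-indexed approximations or up-to lemma. The only result it imports is the Knaster–Tarski fixed point theorem.

## 1. Introduction

We prove the following theorem. Its terms are defined in Section 2.

**Theorem** (van Glabbeek [1, Theorem 2]). *Consider a transition system specification in the ready simulation format with recursion. Let $S$ be a guarded recursive specification, and let $E,F$ be tuples of terms indexed by its recursion variables. If $E\sqsubseteq S[E]$ and $S[F]\sqsubseteq F$, then $E\sqsubseteq F$.*

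Here $\sqsubseteq$ is the bisimulation preorder, or modal refinement [3]. It is ordinary strong bisimilarity when the semantics is two-valued. There may be infinitely many rules, premises and equations. Premises may be negative, and terms may be open and contain unguarded recursive calls.

**Previous work.** Uniqueness of solutions is due to Milner for CCS [4] and to Baeten, Bergstra and Klop for ACP [5]. Sangiorgi [6] gave a short proof for CCS by bisimulation up to context. Milius, Moss and Schwencke [7] treat operations given by abstract GSOS rules. Durier, Hirschkoff and Sangiorgi [8] treat weak bisimilarity for GSOS languages, under hypotheses that include congruence. None of these covers the Theorem.

To my knowledge, the only existing proof at this generality is that of [1]. It has four ingredients:

1. A lemma on the syntactic form of the derivatives of guarded terms [1, Lemma 2]. It is proved by transfinite induction on four simultaneous claims, with a nested induction on derivations.
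2. The lean precongruence theorem of [2], whose proof is a second transfinite induction with a nested induction on derivations.
3. The soundness of bisimulation up to bisimilarity.
4. A reduction to manifestly guarded specifications, which again uses item 2.

**What is new.** We replace these ingredients by one statement about an *arbitrary* precongruence $R$ (Lemma 2). If two $R$-related valuations match each other's steps up to $R$ on the unguarded variables of a term, then so do the two instances of that term. This expresses both that contexts preserve matching and that guards create it. The Theorem follows by taking $R$ to be the least precongruence that contains $\sqsubseteq$ and relates $E$ to $F$.

The proof also gives three things without extra work.

- It shows that $\sqsubseteq$ is a lean precongruence in this format. (The theorem of [2] also allows lookahead, which we do not.)
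- It allows recursive calls in the premises and targets of rules. These are excluded in [1], where a footnote to Definition 7 conjectures that the restriction can be lifted.
- It applies to the simulation and ready simulation preorders of [1, Section 8], again without an external congruence result.

**Borrowed ideas.** Closing a relation under contexts and replaying derivations is the standard method for congruence proofs [9, 10, 2]. Lemma 2 is a guard-sensitive relative of Sangiorgi's result that closure under contexts is "respectful" [6]. We present the semantics as Van Gelder's alternating fixed point [11].

## 2. Definitions

The setting is that of [1].

### Terms

A *term* is a variable, an application $f(t_1,\dots,t_n)$ of an operator, or a *call* $\langle X|S\rangle$. In a call, $S$ is a *recursive specification*, that is, a family of terms $(S_Y)_{Y\in V_S}$ indexed by a set $V_S$ of variables, and $X\in V_S$. The call binds the variables in $V_S$. As usual, terms are taken up to renaming of bound variables. A *process* is a closed term.

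Substitutions avoid capture, are written on the right, and fix every variable for which no value is given. A *valuation* is a substitution that sends every variable to a process. For a relation $R$ on processes and valuations $\rho,\nu$, we write $\rho\,R\,\nu$ if $x\rho\;R\;x\nu$ for all $x$.

A *precongruence* (called *lean* in [1, 2]) is a preorder $R$ on processes such that $\rho\,R\,\nu$ implies $t\rho\;R\;t\nu$ for every term $t$. The universal relation $\top$ is a precongruence. So are converses and intersections of precongruences.

The *unfolding* $\mathrm{unf}\langle X|S\rangle$ is $S_X$ with $\langle Y|S\rangle$ substituted for each $Y\in V_S$.

### Unguarded variables

Fix a set $\Gamma$ of argument positions $(f,i)$, the *guards*. The set $\mathrm{ug}(t)$ of variables that occur free in $t$ outside all guards is given by

$$\mathrm{ug}(x)=\{x\},\qquad \mathrm{ug}(f(t_1,\dots,t_n))=\bigcup_{(f,i)\notin\Gamma}\mathrm{ug}(t_i),\qquad \mathrm{ug}\langle X|S\rangle=\Big(\bigcup_{Y\in V_S}\mathrm{ug}(S_Y)\Big)\setminus V_S .$$

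A position in $u\theta$ is outside all guards exactly when neither $u$ nor the substituted term puts a guard above it. So for every substitution $\theta$,

$$\mathrm{ug}(u\theta)=\bigcup_{x\in\mathrm{ug}(u)}\mathrm{ug}(x\theta).\tag{1}$$

For a call $t$ and a valuation $\rho$ we have

$$\mathrm{unf}(t\rho)=(\mathrm{unf}\,t)\rho\qquad\text{and}\qquad \mathrm{ug}(\mathrm{unf}\,t)\subseteq\mathrm{ug}(t).\tag{2}$$

The equation is the usual commutation of substitutions. The inclusion follows from (1), because $\mathrm{ug}\langle Y|S\rangle$ does not depend on $Y$.

### Rules

A transition system specification in the *ready simulation format with recursion* has two kinds of rules.

The *recursion rule* infers $p\xrightarrow{a}p'$ from $\mathrm{unf}\,p\xrightarrow{a}p'$, for each closed call $p$.

An *ordinary rule* has a conclusion $s\xrightarrow{a}r$, a set of positive premises $u\xrightarrow{b}y$, and a set of negative premises $u\overset{b}{\nrightarrow}$. We call the terms $u$ its *tests*. It must satisfy two conditions.

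- **(F1)** The source $s$ is a variable, or is $f(x_1,\dots,x_n)$ with distinct variables $x_i$.
- **(F2)** The right-hand sides $y$ of the positive premises are distinct variables, and none occurs in $s$ or in a test.

In [1], the tests and $r$ must also contain no calls. We do not need this.

We assume that $\Gamma$ *respects guardedness*: if a rule has source $f(x_1,\dots,x_n)$ and $(f,i)\in\Gamma$, then $x_i\notin\mathrm{ug}(u)$ for every test $u$ of that rule. Equivalently:

- **(G)** In every ordinary rule, a variable of $s$ that lies in $\mathrm{ug}(u)$ for some test $u$ also lies in $\mathrm{ug}(s)$.

Condition (G) is automatic when $s$ is a variable. In [1], $\Gamma$ is the largest set that respects guardedness. Any such set will do here.

### Guarded specifications

A specification $S$ is *manifestly guarded* if $\mathrm{ug}(S_X)\cap V_S=\emptyset$ for all $X\in V_S$. It is *guarded* if it can be made manifestly guarded by repeatedly substituting bodies $S_Y$ for occurrences of variables $Y\in V_S$ in its bodies. We use only the following consequence.

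- **(W)** The relation on $V_S$ given by $Y\prec X\iff Y\in\mathrm{ug}(S_X)$ is well-founded.

To see this, suppose that (W) fails. Then there is a nonempty $Z\subseteq V_S$ such that the body of each member of $Z$ has an unguarded occurrence of a member of $Z$. Substitution preserves this property, since such an occurrence is either left alone or replaced by a body that contains another one. So $S$ never becomes manifestly guarded.

### Semantics

A *transition* is a triple $p\xrightarrow{a}p'$, where $p,p'$ are processes and $a$ is an action. Let $M$ be a set of transitions. An *$M$-derivation* is a well-founded proof tree of closed rule instances in which positive premises are derived, and a negative premise $p\overset{b}{\nrightarrow}$ is accepted exactly when $M$ has no $b$-transition from $p$. Let $M^*$ be the set of transitions that have an $M$-derivation.

If $M\subseteq N$, then $N^*\subseteq M^*$. Hence $M\mapsto M^{**}$ is monotone. By the Knaster–Tarski theorem [12], it has a least fixed point $C$, and

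$$C^{**}=C,\qquad\qquad D^{**}\subseteq D\ \Longrightarrow\ C\subseteq D.\tag{3}$$

The *certain* transitions are those in $C$, and the *possible* transitions are those in $C^*$.

This is the well-founded semantics used in [1]. In our notation, Definition 5 there reads $PT^+_\lambda=(\bigcup_{\kappa<\lambda}CT^+_\kappa)^*$ and $CT^+_\lambda=(PT^+_\lambda)^*$. That is the standard iteration of $M\mapsto M^{**}$ to its least fixed point, so $CT^+=C$ and $PT^+=C^*$.

### Bisimulation

Let $M(p)$ be the set of pairs $(a,p')$ such that $p\xrightarrow{a}p'$ is in $M$. For two such sets, write $K\le_R L$ if for each $(a,p')\in K$ there is $(a,q')\in L$ with $p'\,R\,q'$. In particular, $K\le_\top L$ says that every action in $K$ appears in $L$, and it follows from $K\le_R L$ for any $R$. Define

$$p\;R^+\,q\quad\iff\quad C(p)\le_R C(q)\ \text{ and }\ C^*(q)\le_{R^{-1}}C^*(p).\tag{4}$$

The map $R\mapsto R^+$ is monotone and sends preorders to preorders.

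A *bisimulation* is a relation $R$ with $R\subseteq R^+$, and $\sqsubseteq$ is the largest bisimulation. For open terms, $t\sqsubseteq u$ means that $t\gamma\sqsubseteq u\gamma$ for all valuations $\gamma$. Tuples are compared componentwise. A tuple $E=(E_X)_{X\in V_S}$ is also a substitution, and $S[E]$ is the tuple $(S_XE)_{X\in V_S}$.

## 3. The proof

Given a set $W$ of variables, call a term $t$ *safe* if $\mathrm{ug}(t)\subseteq W$. The first lemma transfers derivations from one valuation to another. It is the only place where rules are inspected.

**Lemma 1.** *Let $R$ be a precongruence and $\rho\,R\,\nu$. Let $W$ be a set of variables, and let $M,N$ be sets of transitions. Suppose that*

- (a) $N(u\nu)\le_\top M(u\rho)$ *for all safe $u$, and*
- (b) $M^*(x\rho)\le_R N^*(x\nu)$ *for all $x\in W$.*

*Then $M^*(t\rho)\le_R N^*(t\nu)$ for all safe $t$.*

*Proof.* Given an $M$-derivation of $t\rho\xrightarrow{a}p$ with $t$ safe, we find a transition $t\nu\xrightarrow{a}q$ in $N^*$ with $p\,R\,q$. We use induction on the derivation, for all safe $t$ at once. If $t$ is a variable, then $t\in W$ and (b) applies. So assume that $t$ is not a variable.

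Suppose that the last rule is the recursion rule. Then $t$ is a call. By (2), $\mathrm{unf}\,t$ is safe and the premise is $(\mathrm{unf}\,t)\rho\xrightarrow{a}p$. Induction gives $(\mathrm{unf}\,t)\nu\xrightarrow{a}q$ in $N^*$ with $p\,R\,q$. The recursion rule then gives $t\nu\xrightarrow{a}q$ in $N^*$.

Otherwise the last rule is an ordinary rule with conclusion $s\xrightarrow{a}r$, instantiated by a valuation $\sigma$. Thus $s\sigma=t\rho$ and $r\sigma=p$. Since $t$ is not a variable, (F1) lets us define a substitution $\theta$ on the variables of $s$ so that $s\theta=t$. Put $x\theta=x\sigma$ for all other variables $x$. Then $\sigma=\theta\rho$.

Let $u$ be a test of the rule. As $\theta$ sends the variables outside $s$ to closed terms, (1) and (G) give $\mathrm{ug}(u\theta)\subseteq\mathrm{ug}(s\theta)=\mathrm{ug}(t)$. So $u\theta$ is safe, and both kinds of premise transfer:

- For a negative premise $u\overset{b}{\nrightarrow}$, the set $M$ has no $b$-transition from $u\theta\rho$. By (a), $N$ has none from $u\theta\nu$.
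- For a positive premise $u\xrightarrow{b}y$, there is a subderivation of $u\theta\rho\xrightarrow{b}y\sigma$. Induction gives $u\theta\nu\xrightarrow{b}q_y$ in $N^*$ with $y\sigma\;R\;q_y$.

Let $\tau$ send each such $y$ to $q_y$ and every other variable $x$ to $x\theta\nu$. By (F2), $\tau$ is well defined, $s\tau=t\nu$, and $u\tau=u\theta\nu$ for every test $u$. The same rule, instantiated by $\tau$, therefore gives $t\nu\xrightarrow{a}r\tau$ in $N^*$.

Finally, $\sigma\,R\,\tau$. This holds at each $y$ by the choice of $q_y$, and at every other $x$ because $x\theta\rho\;R\;x\theta\nu$. Hence $p=r\sigma\;R\;r\tau$. ∎

Applying Lemma 1 once in each direction gives the key statement.

**Lemma 2.** *Let $R$ be a precongruence, $\rho\,R\,\nu$, and $t$ a term. If $x\rho\;R^+\,x\nu$ for all $x\in\mathrm{ug}(t)$, then $t\rho\;R^+\,t\nu$.*

*Proof.* Take $W=\mathrm{ug}(t)$. Let $D$ be the largest subset of $C$ such that

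$$D(u\rho)\le_R C(u\nu)\quad\text{for all safe }u.\tag{5}$$

It exists because (5) is preserved by arbitrary unions. From $D\subseteq C$ we get $C^*\subseteq D^*$ and $D^{**}\subseteq C^{**}=C$. So for $x\in W$, the hypothesis $x\rho\;R^+\,x\nu$ gives

$$C^*(x\nu)\le_{R^{-1}}D^*(x\rho)\qquad\text{and}\qquad D^{**}(x\rho)\le_R C^{**}(x\nu).\tag{6}$$

Apply Lemma 1 to $R^{-1},\nu,\rho$ with $(M,N)=(C,D)$. Condition (a) follows from (5), and (b) is the first half of (6). We obtain

$$C^*(u\nu)\le_{R^{-1}}D^*(u\rho)\quad\text{for all safe }u.\tag{7}$$

Now apply Lemma 1 to $R,\rho,\nu$ with $(M,N)=(D^*,C^*)$. Condition (a) follows from (7), and (b) is the second half of (6). We obtain

$$D^{**}(u\rho)\le_R C(u\nu)\quad\text{for all safe }u.$$

Thus $D^{**}$ is a subset of $C$ with property (5), so $D^{**}\subseteq D$. By (3), $D=C$. Now (5) and (7), with $u=t$, say that $t\rho\;R^+\,t\nu$. ∎

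**Proof of the Theorem.** Fix a valuation $\gamma$, and put $\rho=E\gamma$ and $\nu=F\gamma$. These valuations agree outside $V_S$, and by hypothesis

$$X\rho\sqsubseteq S_X\rho\qquad\text{and}\qquad S_X\nu\sqsubseteq X\nu\qquad\text{for all }X\in V_S.$$

We must show that $X\rho\sqsubseteq X\nu$ for all $X\in V_S$.

Let $R$ be the least precongruence that contains $\sqsubseteq$ and satisfies $\rho\,R\,\nu$. We check that $B=R\cap R^+$ has the same three properties.

1. *$B$ is a precongruence.* It is a preorder because $R$ and $R^+$ are. If $\sigma\,B\,\tau$, then $t\sigma\;R\;t\tau$ because $R$ is a precongruence, and $t\sigma\;R^+\,t\tau$ by Lemma 2.

2. *$B$ contains $\sqsubseteq$.* We have ${\sqsubseteq}\subseteq R$, and hence ${\sqsubseteq}\subseteq{\sqsubseteq^+}\subseteq R^+$.

3. *$\rho\,B\,\nu$.* Outside $V_S$ this holds by reflexivity. For $X\in V_S$ we use induction along $\prec$, as (W) allows. We may then assume that $x\rho\;B\;x\nu$ for all $x\in\mathrm{ug}(S_X)$. Since $\rho\,R\,\nu$, we have $S_X\rho\;R\;S_X\nu$, and Lemma 2 gives $S_X\rho\;R^+\,S_X\nu$. Therefore
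$$X\rho\ \sqsubseteq\ S_X\rho\ \ B\ \ S_X\nu\ \sqsubseteq\ X\nu,$$
and $X\rho\;B\;X\nu$ follows from items 1 and 2.

By minimality, $R\subseteq B\subseteq R^+$. So $R$ is a bisimulation, and $X\rho\sqsubseteq X\nu$ for all $X\in V_S$. ∎

If $E$ and $F$ both solve $S$ up to the equivalence ${\sqsubseteq}\cap{\sqsupseteq}$, then applying the Theorem in both directions shows that they are equivalent. This is uniqueness of solutions.

## 4. Further consequences of the proof

**Corollary 3.** *For rules satisfying (F1) and (F2), together with the recursion rule, $\sqsubseteq$ is a precongruence.*

*Proof.* Run the proof of the Theorem with $\Gamma$ and $V_S$ empty. The precongruence $R$ contains $\sqsubseteq$ and is a bisimulation, so it equals $\sqsubseteq$. ∎

Section 8 of [1] considers four further preorders. Each is the largest relation $R$ with $R\subseteq R^+$, after (4) is changed as follows.

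| Preorder | Meaning of $p\;R^+\,q$ |
|---|---|
| ready simulation, may | $C(p)\le_R C(q)$ and $C^*(q)\le_\top C^*(p)$ |
| ready simulation, must | $C(p)\le_\top C(q)$ and $C^*(q)\le_{R^{-1}}C^*(p)$ |
| simulation, may | $C(p)\le_R C(q)$ |
| simulation, must | $C^*(q)\le_{R^{-1}}C^*(p)$ |

**Corollary 4.** *The Theorem and Corollary 3 hold for both ready simulation preorders. If no rule has a negative premise, they also hold for both simulation preorders.*

*Proof.* The proof of the Theorem uses three facts about $R\mapsto R^+$: it is monotone, it preserves preorders, and it satisfies Lemma 2. The first two are clear for each row of the table, so it remains to prove Lemma 2.

In the proof of Lemma 2, statements (5) and (7) enter the applications of Lemma 1 only through condition (a), which needs only $\le_\top$. The proof therefore remains valid when $\top$ replaces $R^{-1}$ in all statements about $C^*$ and $D^*$. This gives the first row. It also remains valid when $\top$ instead replaces $R$ in all statements about $C$, $D$ and $D^{**}$. This gives the second row.

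Without negative premises, $M^*$ does not depend on $M$, so $C=C^*=\emptyset^*$. Take $M=N=\emptyset$ in Lemma 1, so that (a) is trivial. Applied to $R,\rho,\nu$, it is Lemma 2 for the third row. Applied to $R^{-1},\nu,\rho$, it is Lemma 2 for the fourth. ∎
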